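# Packing $st$-$T$-cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected graph with distinct vertices $s,t$ and a nonempty set $T$ of an even number of vertices. An *$st$-$T$-cut* is a cut that is both an $st$-cut and a $T$-cut. The number of pairwise disjoint $st$-$T$-cuts is at most the size of any $st$-path or $T$-join.

We prove that the smallest of these bounds is attained when $G$ is bipartite, the $st$-paths and $T$-joins have the same parity, and two small minors are excluded. This settles Seymour's Cycling Conjecture for clutters of $st$-$T$-cuts, the cographic counterpart of a theorem of Abdi and Guenin. It also strengthens Guenin's characterization of the ideal clutters of $st$-$T$-cuts from fractional to half-integral packings.

## 1. The main result

A *rooted graft* is a tuple $(G,T,s,t)$, where $G=(V,E)$ is a connected graph, $T\subseteq V$ is nonempty with $|T|$ even, and $s,t$ are distinct vertices. We often refer to it simply as $G$.

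A set $U\subseteq V$ is *odd* or *even* according to the parity of $|U\cap T|$, and it is *connected* if $G[U]$ is. Two disjoint vertex sets are *adjacent* if an edge joins them. We write $E[U]$ for the edges with both ends in $U$, and $\delta(U)$ for the *cut* of edges with exactly one end in $U$.

A *$T$-join* is an edge set whose odd-degree vertices are those of $T$, and an *$st$-join* is an $\{s,t\}$-join. A $T$-join has an odd number of edges in $\delta(U)$ exactly when $U$ is odd, and then $\delta(U)$ is a *$T$-cut*. A *shore* is an odd set that contains $s$ but not $t$, and the cut of a shore is an *$st$-$T$-cut*. A *cover* is an $st$-join or a $T$-join.

**Proposition 1.1.** *A cut is an $st$-$T$-cut if and only if it meets every cover in an odd number of edges. An edge set meets every $st$-$T$-cut if and only if it contains a cover.*

*Proof.* The first statement is immediate, and it gives one direction of the second. Suppose $B$ contains no cover. Then $(V,B)$ has $s$ and $t$ in different components, and it has at least two odd components. So either the component of $s$ is a shore, or its union with an odd component avoiding $t$ is. The cut of this shore misses $B$. ∎

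Let $\nu$ be the maximum number of pairwise disjoint $st$-$T$-cuts, and let $\tau$ be the minimum size of a cover. Then $1\le\nu\le\tau$, and the rooted graft *packs* if $\nu=\tau$. It is *Eulerian* if the sizes of all covers have the same parity. Equivalently, $G$ is bipartite and some $st$-path has the same parity as some $T$-join.

To form a *minor*, partition $V$ into connected sets, not all even, with $s$ and $t$ in different sets. Shrink each set to a vertex, let the odd sets form the new $T$, and delete any edges while keeping the graph connected. Two minors will matter.

- $K_{2,3}^+$ has vertices $p,x,y,a_1,a_2,a_3$ and edges $px$, $xa_i$, $ya_i$ for $i=1,2,3$. Here $\{s,t\}=\{p,y\}$, and $T$ consists of $a_1,a_2,a_3$ and one of $x,y$.
- $K_{3,3}^+$ is the same graph with one more vertex $z$, joined to $a_1,a_2,a_3$. Here $\{s,t\}=\{p,y\}$ and $T=\{a_1,a_2,a_3,z\}$.

We call these the *obstructions*. Both are Eulerian, with $\tau=3$ and $\nu=1$ (see §1.2).

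**Theorem 1.2.** *An Eulerian rooted graft with no $K_{2,3}^+$ minor and no $K_{3,3}^+$ minor packs.*

The parity hypothesis is needed. Contracting $px$ in $K_{2,3}^+$ gives a rooted graft with $\tau=2$ and $\nu=1$ that is too small to contain an obstruction.

**Remark 1.3.** *Subdividing an edge, with the new vertices outside $T$, creates no obstruction minor.*

*Proof.* Each vertex of an obstruction lies in $T\cup\{s,t\}$ or has degree at least three. So each set of a partition that yields an obstruction contains an old vertex. Removing the new vertices from these sets gives the same minor of the original graph. ∎

### 1.1. Special cases

An obstruction minor requires $|T|\geq4$. Theorem 1.2 therefore contains the two-commodity cut theorem.

**Corollary 1.4** (Seymour [7]). *Let $G$ be connected and bipartite, and let $s_i,t_i$ be at distance $d_i>0$ for $i=1,2$. Then there is a family of disjoint cuts in which, for each $i$, at least $d_i$ cuts separate $s_i$ from $t_i$.*

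*Proof.* Say $d_1\le d_2$. Attach a new path of length $d_2-d_1$ at $t_1$, and call its far end $t$. Theorem 1.2, with $s=s_1$ and $T=\{s_2,t_2\}$, gives $d_2$ disjoint $st$-$T$-cuts. At least $d_1$ of them avoid the new path. Restrict all of them to $G$. ∎

The same argument applies with any number of terminals.

**Corollary 1.5.** *Let $(G,T,s,t)$ have no obstruction minor, where $G$ is bipartite. Let $d$ be the distance from $s$ to $t$, and suppose a minimum $T$-join has $\ell\le d$ edges. Then there are $d$ disjoint $st$-cuts, at least $\ell$ of which are $T$-cuts.*

*Proof.* Attach a new path of length $d-\ell$ at some $v\in T$, and replace $v$ in $T$ by the far end of the path. The only bridge of an obstruction separates $s$ from $t$, so no obstruction minor is created. Theorem 1.2 gives $d$ disjoint $st$-$T$-cuts, and at least $\ell$ of them avoid the new path. Restrict all of them to $G$. ∎

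When $G+st$ is planar, the $st$-$T$-cuts are the odd joins between two vertices of the dual, and theorem 1.2 follows from Abdi and Guenin [1].

### 1.2. Cycling and idealness

A *clutter* is a family of subsets of a finite set, none containing another. Its *blocker* consists of the minimal sets that meet every member. A clutter is *binary* if every member meets every set of the blocker in an odd number of elements. A binary clutter is *Eulerian* if the sets of its blocker all have the same parity. A clutter *packs* if the maximum number of disjoint members equals the minimum size of a set in the blocker. It is *ideal* if the corresponding fractional equality holds for all nonnegative weights. Clutter minors are defined as usual [6].

Let $\mathcal L_7$ be the clutter of lines of the Fano plane, $\mathcal O_5$ the clutter of odd circuits of $K_5$, and $b(\mathcal O_5)$ its blocker. Let $\mathcal P_{10}$ be the clutter of minimal $T$-joins of the Petersen graph with $T=V$.

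**Conjecture 1.6** (Cycling Conjecture; Seymour [9], see [6]). *An Eulerian binary clutter packs unless it has one of $\mathcal L_7,\mathcal O_5,b(\mathcal O_5),\mathcal P_{10}$ as a minor.*

The conjecture was proved for $T$-cuts by Seymour [8] and for odd circuits of signed graphs by Geelen and Guenin [3]. Guenin [4] characterized idealness for two larger classes: odd $st$-joins and $st$-$T$-cuts. These are the ports of even-cycle and even-cut matroids respectively. Abdi and Guenin [1] then proved the conjecture for the first class. For the second class, to our knowledge, only the fractional result of [4] was available, and half-integrality was not known either.

Let $\mathcal C$ be the clutter of minimal $st$-$T$-cuts of a rooted graft.[^1] By proposition 1.1 it is binary, and its blocker consists of the minimal covers. Minors of the rooted graft give minors of $\mathcal C$.

For $K_{2,3}^+$, the minimal covers are three $st$-paths and four $T$-joins. They form the lines of a Fano plane, which is its own blocker, so $\mathcal C=\mathcal L_7$. For $K_{3,3}^+$, label $px,\ xa_i,\ ya_i,\ za_i$ by the edges $45,\ 4i,\ 5i,\ jl$ of $K_5$, where $\{i,j,l\}=\{1,2,3\}$. The covers become the odd cycles of $K_5$, so $\mathcal C=b(\mathcal O_5)$.

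[^1]: Disconnected graphs give nothing new. Their clutters are trivial, or consist of $st$-cuts or of $T$-cuts, or are unchanged when the components are glued at a vertex.

**Theorem 1.7.** *The Cycling Conjecture holds for clutters of minimal $st$-$T$-cuts.*

*Proof.* Suppose $\mathcal C$ is Eulerian and has no $\mathcal L_7$ or $b(\mathcal O_5)$ minor. Contract the edges of $G$ that lie in no member of $\mathcal C$. The members are unchanged, and now every edge lies in a minimal cover. By theorem 1.2, it suffices to show that all covers have the same parity. This is a standard argument on connected binary matroids (compare [5]), which we include.

The symmetric differences of pairs of covers form a binary vector space. It is enough to show that each minimal nonempty set $C$ in this space has even size. Choose a minimal cover $B$ that meets $C$, with $B-C$ minimal. The cover $B\triangle C$ contains a minimal cover $B'$, and $B'-C\subseteq B-C$. Since $B'$ is not a proper subset of $B$, it meets $C$. Hence $B'-C=B-C$. So $B\triangle B'$ is a nonempty subset of $C$, and therefore equals $C$. As $|B|$ and $|B'|$ have the same parity, $|C|$ is even. ∎

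For $w\in\mathbb Z_+^E$, let $\tau_w$ be the minimum weight of a cover.

**Corollary 1.8.** *The following are equivalent for a rooted graft.*

1. *It has no obstruction minor.*
2. *For every $w\in\mathbb Z_+^E$ under which all covers have weights of the same parity, there is a list of $\tau_w$ $st$-$T$-cuts using each edge $e$ at most $w_e$ times.*
3. *For every $w\in\mathbb Z_+^E$, there is a half-integral packing of $st$-$T$-cuts of value $\tau_w$ subject to the capacities $w$.*
4. *$\mathcal C$ is ideal.*
5. *$\mathcal C$ has no $\mathcal L_7$ or $b(\mathcal O_5)$ minor.*

*Proof.* For (1)⇒(2), we may assume $\tau_w>0$. Contract the edges of weight zero, replace every other edge $e$ by a path of length $w_e$, and apply remark 1.3 and theorem 1.2. For (2)⇒(3), use the weights $2w$. Clearly (3)⇒(4). We have (4)⇒(5) because idealness is minor-closed and the two clutters are not ideal. Finally, (5)⇒(1) was shown above. ∎

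The equivalence of (4) and (5) is Guenin's theorem [4], which our proof does not use. Statement (3) confirms Seymour's dyadic conjecture for $st$-$T$-cuts; see [2] for the status of that conjecture.

## 2. Organization of the proof

The strategy is that of Abdi and Guenin [1, §§2.1, 3.1], which builds on Geelen and Guenin [3]. We triple an edge $\Omega$ of a minimal counterexample, obtain a packing that overloads only $\Omega$, and compare the resulting *mates* two at a time. Proposition 2.3 and lemma 3.1 adapt their arguments to cuts. The new work is the extraction of the minors in §§4–7.

We use one outside result.

**Theorem 2.1** (Seymour [8]). *In a connected bipartite graph, the minimum size of a $T$-join equals the maximum number of pairwise disjoint $T$-cuts.*

### 2.1. Extremal counterexample

For $k\ge1$, a *$k$-counterexample* is a rooted graft with no obstruction minor that does not have $k$ disjoint $st$-$T$-cuts, although every cover $B$ satisfies $|B|\ge k$ and $|B|\equiv k \pmod 2$. If theorem 1.2 fails, then a $k$-counterexample exists for some $k$.

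**Remark 2.2.** *A $k$-counterexample does not have $k-1$ disjoint $st$-$T$-cuts. In particular, $k\ge3$.*

*Proof.* The graph is bipartite, so $E$ is a cut. If $L_1,\dots,L_{k-1}$ were disjoint $st$-$T$-cuts, then $E-\bigcup L_i$ would be a cut meeting every cover in an odd number of edges. By proposition 1.1, it would be a $k$th such cut. As $\nu\ge1$, it follows that $k\ge 3$. ∎

**Proposition 2.3.** *Let $k$ be least such that a $k$-counterexample exists. Then some $k$-counterexample has the following properties.*

1. *For every $st$-$T$-cut $L$, there is a cover $B$ with $|B-L|\le k-3$.*
2. *There are an edge $\Omega\in\delta(s)$ and $st$-$T$-cuts $L_1,\dots,L_k$ such that $\Omega$ lies in exactly $L_1,L_2,L_3$, and every other edge lies in at most one $L_i$.*

*Proof.* **(1)** We show this for every $k$-counterexample. We may assume that $L$ contains no cover. Then $G/L$ is a minor of $G$. Each of its covers has the form $B-L$ for a cover $B$ of $G$, and so has the parity of $k-1$. By remark 2.2, $G/L$ does not have $k-1$ disjoint $st$-$T$-cuts. By the choice of $k$, one of its covers has fewer than $k-1$ edges, and hence at most $k-3$.

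**(2)** Take a $k$-counterexample $G_0$ with the fewest edges, and let $e$ be the first edge of an $st$-path. Obtain $G_m$ by subdividing $e$ into a path of $2m+1$ edges. By remark 1.3, $G_m$ is a $k$-counterexample unless it has $k$ disjoint $st$-$T$-cuts. We claim that $G_k$ has them.

If $e$ is not a bridge, then $G_0\setminus e$ has $k$ disjoint $st$-$T$-cuts, by the choice of $G_0$. Extend their shores to $G_k$ so that the $i$th cut uses no edge of the long path except possibly the $i$th.

Now let $e$ be a bridge; it separates $s$ from $t$. If its sides are odd, every edge of the long path is an $st$-$T$-cut. Suppose its sides are even. Theorem 2.1 gives $k$ disjoint $T$-cuts of $G_0$, and they remain $T$-cuts when $e$ is removed from them. Add the $i$th edge of the long path to the $i$th cut whenever that cut does not separate $s$ from $t$. This proves the claim.

So for some $m$, $G=G_m$ is a $k$-counterexample and $G_{m+1}$ is not. Let $\Omega$ be the edge at $s$ of the path replacing $e$ in $G$. Then $G_{m+1}$ arises by subdividing $\Omega$ into three edges. Take $k$ disjoint $st$-$T$-cuts of $G_{m+1}$ and restrict their shores to $V(G)$. The resulting cuts use $\Omega$ at most three times and every other edge at most once. By remark 2.2, they use $\Omega$ exactly three times. ∎

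### 2.2. $\Omega$-systems

An *$\Omega$-system* consists of a rooted graft, an integer $k\ge3$, an edge $\Omega=ss'$, and disjoint $st$-$T$-cuts $L_4,\dots,L_k$ with union $F$, such that:

- **(S1)** every cover has at least $k$ edges;
- **(S2)** for every $st$-$T$-cut $L$, some cover $B$ satisfies $|B-L|\le k-3$;
- **(S3)** there is a triple, as defined next.

A shore is *admissible* if its cut is disjoint from $F$. A *triple* is a sequence $(U_1,U_2,U_3)$ of admissible shores with $\delta(U_i)\cap\delta(U_j)=\{\Omega\}$ for $i\ne j$. In particular $s'\notin U_1\cup U_2\cup U_3$, and $\Omega\notin F$.

By proposition 2.3, if theorem 1.2 fails then there is an $\Omega$-system with no obstruction minor.

### 2.3. Outline of the proof

We distinguish three *flavours* of triples:

- **(F1)** $U_1\subseteq U_2\subseteq U_3$;
- **(F2)** $U_1\cup U_2\subseteq U_3$, and $U_1\cap U_2$ is even;
- **(F3)** $U_i\cap U_j$ is even for all $i\neq j$.

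Theorem 1.2 is a consequence of the next four statements about an $\Omega$-system.

**Proposition 2.4.** *Either some triple has flavour (F1) or (F2), or every triple has flavour (F3).*

**Proposition 2.5.** *If some triple has flavour (F1), then there is a $K_{2,3}^+$ minor.*

**Proposition 2.6.** *If some triple has flavour (F2) and none has flavour (F1), then there is an obstruction minor.*

**Proposition 2.7.** *If every triple has flavour (F3), then there is an obstruction minor.*

Section 3 contains the basic tools and proves proposition 2.4. Section 4 sets up the first two flavours. Propositions 2.5, 2.6 and 2.7 are proved in §5, §6 and §7. From now on an $\Omega$-system is fixed.

## 3. Preliminaries

### 3.1. Mates

An edge set is *thin* if it has at most one edge in each of $L_4,\dots,L_k$.

**Lemma 3.1** (Parity lemma). *If $B$ and $B'$ are thin, then $((B\cup B')\cap F)\cup\{\Omega\}$ contains no cover. In particular, $(B\cup B')\cap F$ does not connect $s'$ to $t$.*

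*Proof.* Such a cover would meet each of $L_4,\dots,L_k$ in an odd number of edges and in at most two. It would thus have at most $k-2$ edges, contrary to (S1). ∎

A *mate* of an admissible shore $U$ is a thin $st$-path or a thin $T$-join contained in $\delta(U)\cup F$.

**Proposition 3.2.** *Every admissible shore has a mate.*

*Proof.* Take a cover $B$ with $|B-\delta(U)|\le k-3$. The set $B-\delta(U)$ meets each of the $k-3$ disjoint sets $L_4,\dots,L_k$. So it consists of exactly one edge from each. If $B$ is an $st$-join, pass to an $st$-path inside it. ∎

**Proposition 3.3.** *Let $(U_1,U_2,U_3)$ be a triple, let $\{i,j,l\}=\{1,2,3\}$, and let $B$ be a mate of $U_i$.*

1. *$B\cap\delta(U_j)=B\cap\delta(U_l)=\{\Omega\}$.*
2. *If $B$ is an $st$-path, then $B-\{\Omega\}$ is an $s't$-path that meets $U_i$ and avoids $U_j\cup U_l$. Hence $B$ is a $T$-join whenever $U_i\subseteq U_j\cup U_l$.*
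3. *If $B$ is a $T$-join, then $U_j\cap U_l$ is odd.*

*Proof.* **(1)** The set $B\cap\delta(U_j)$ is nonempty and contained in $\delta(U_i)\cap\delta(U_j)$. The same holds for $U_l$.

**(2)** The edge $\Omega$ is incident with $s$, so it is the first edge of $B$. By (1), the rest of the path avoids $U_j\cup U_l$. If it avoided $U_i$ too, it would lie in $F$, contrary to the parity lemma.

**(3)** By (1), $B\cap\delta(U_j\cap U_l)=\{\Omega\}$. ∎

### 3.2. Uncrossing and switching

We modify triples by two standard operations. The second is a Kempe change.

**Remark 3.4.** *Let $(U_1,U_2,U_3)$ be a triple.*

1. *(Uncrossing.) If $U_1\cap U_2$ is odd, then $(U_1\cap U_2,\ U_1\cup U_2,\ U_3)$ is a triple.*
2. *(Switching on $D$.) Let $D$ be an even union of components of $G\setminus(\delta(U_1)\cup\delta(U_2))$ with $s,s',t\notin D$. Then $(U_1\triangle D,\ U_2\triangle D,\ U_3)$ is a triple.*

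*Proof.* In both cases the two new sets are shores. Their cuts contain $\Omega$, lie in $\delta(U_1)\cup\delta(U_2)$, and have no other edge in common. ∎

*Proof of proposition 2.4.* Suppose some triple is not of flavour (F3). Uncrossing gives a triple in which two shores are nested. Among all such triples, choose one that maximizes $\sum|U_i|^2$. By uncrossing, any two of its shores are nested or have even intersection.

Say $U_1\subseteq U_2$. By proposition 3.3(2) and (3), $U_2\cap U_3$ is odd, so $U_2$ and $U_3$ are nested as well. Thus one shore contains the other two. After reordering, the triple has flavour (F1) or (F2). ∎

### 3.3. Finding an obstruction

**Remark 3.5.** *Suppose $V$ is partitioned into connected sets, among which are $P,X,Y,A_1,A_2,A_3$. Suppose that $P$ is even and adjacent to $X$, that each $A_i$ is odd and adjacent to both $X$ and $Y$, and that one of $s,t$ lies in $P$ and the other in $Y$.*

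1. *If all the other sets are even, there is a $K_{2,3}^+$ minor.*
2. *Suppose $X$ is even and exactly one of the other sets, $Z$, is odd. If $Z$ is adjacent to every $A_i$, there is a $K_{3,3}^+$ minor.*

*Proof.* As $G$ is connected, the unnamed even sets can be merged one at a time into adjacent named sets. Since $|T|$ is even, $Y$ then has the required parity. ∎

## 4. Preliminaries for flavours (F1) and (F2)

Let $(U_1,U_2,U_3)$ be a triple with $U_1\cup U_2\subseteq U_3$. Partition $V$ into
$$K=U_1\cap U_2,\qquad M=U_1\triangle U_2,\qquad N=U_3-(U_1\cup U_2),\qquad W=V-U_3 .$$
Only $\Omega$ lies in more than one of the cuts $\delta(U_i)$. So every other edge between two of $K,M,N,W$ joins two that are consecutive in this list, and it is not in $F$. Likewise, no edge joins $U_1-U_2$ to $U_2-U_1$.

Fix a mate $B_1$ of $U_1$. By proposition 3.3, it is a $T$-join and $B_1\cap\delta(W)=\{\Omega\}$. Its edges inside $W$ belong to $F$. Call the components of $(W,B_1\cap E[W])$ *parts*. The part $A_1$ containing $s'$ is odd, and all other parts are even. By the parity lemma, the part $P$ containing $t$ is not $A_1$.

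The components of $G[(N\cup W)-(A_1\cup P)]$ are called *regions*. A region is a union of components of $G[N]$ and of even parts. It therefore has the same parity as its intersection with $N$. A region is *central* if it is adjacent to both $A_1$ and $P$. Let $N_1$ be the set of vertices of $N$ in central regions, and put
$$N_0=N-N_1,\qquad U^*=K\cup M\cup N_0 .$$
The cut $\delta(U^*)$ consists of $\Omega$, the edges between $M$ and $N_1$, and the edges between $N_0$ and $W$. So if $U^*$ is odd, it is an admissible shore.

**Proposition 4.1.** *Suppose $U^*$ is odd, and let $B^*$ be a mate of $U^*$.*

1. *No edge of $B^*$ other than $\Omega$ joins two of the sets $K$, $M\cup N_1$, $W\cup N_0$.*
2. *$B_1\cup B^*$ contains no $s't$-path with all its vertices in $W\cup N_0$.*
3. *$B^*$ is a $T$-join.*

*Proof.* **(1)** Such an edge would join $K$ to $M$, or $M$ to $N_0$, or $N_1$ to $W$. None of these edges is in $\delta(U^*)\cup F$.

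**(2)** Such a path has a subpath from $A_1$ to $P$ with no interior vertex in $A_1\cup P$. The interior, if nonempty, lies in a central region, and so it avoids $N_0$. The subpath therefore lies inside $W$, where all edges of $B_1\cup B^*$ belong to $F$. Together with the edges of $B_1$ in $A_1$ and $P$, it connects $s'$ to $t$. This contradicts the parity lemma.

**(3)** By (1), an $st$-path mate would start with $\Omega$ and then stay in $W\cup N_0$, contrary to (2). ∎

**Proposition 4.2.** *Suppose $U^*$ is odd with mate $B^*$, and every central region is even. Let $M$ be partitioned into connected sets, called pieces, so that no edge of $B^*$ joins two pieces and some piece is odd. Then there are distinct odd pieces $A_2,A_3$ and a connected set $X$ adjacent to each of $P,A_1,A_2,A_3$, where $X$ is a union of even pieces and central regions.*

*Proof.* Form a bipartite graph on the pieces and the central regions, joining a piece to a region when they are adjacent. Take a component containing an odd piece. Let $S$ be the set of vertices of $M\cup N_1$ that lie in its nodes. By proposition 4.1(1), no edge of the $T$-join $B^*$ leaves $S$, so $S$ is even. Every central region meets $N$ in an even set. Hence the component contains a second odd piece.

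Take a shortest path between two distinct odd pieces. Let $A_2,A_3$ be its ends, and let $X$ be the union of its interior nodes. At least one of these nodes is a central region, so $X$ is adjacent to $A_1$ and $P$. ∎

## 5. Triples of flavour (F1)

*Proof of proposition 2.5.* Let $U_1\subseteq U_2\subseteq U_3$ be a triple. By proposition 3.3, a mate of $U_2$ is a $T$-join that meets $\delta(U_1)$ only in $\Omega$. So the component of $G[U_1]$ containing $s$ is odd. Replacing $U_1$ by this component, we may assume that $U_1$ is connected.

Adopt the notation of §4, so that $K=U_1$ and $M=U_2-U_1$. The $T$-join $B_1$ meets $\delta(U_2)\cup\delta(U_3)$ only in $\Omega$, so every component of $G[N]$ is even. Hence every region is even, and $U^*$ is odd. Let $B^*$ be a mate of $U^*$. By proposition 4.1, it is a $T$-join with $B^*\cap\delta(K)=\{\Omega\}$. Let the *pieces* be the components of $(M,(B_1\cup B^*)\cap E[M])$.

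**Claim 1.** *Some piece is odd.*

*Proof.* Otherwise $(B_1\cup B^*)\cap E[M]$ contains a $(T\cap M)$-join $J$. Then
$$(B^*\cap E[K])\ \cup\ \{\Omega\}\ \cup\ J\ \cup\ (B_1\cap E[N\cup W])$$
is a $T$-join. All its edges other than $\Omega$ lie in $(B_1\cup B^*)\cap F$, contrary to the parity lemma. ◇

**Claim 2.** *Every odd piece is adjacent to $K$.*

*Proof.* Some edge of $B_1$ leaves the piece. It does not end in $M$, by the definition of pieces, and it is not in $\delta(U_2)$. So it ends in $K$. ◇

Take $A_2,A_3,X$ from proposition 4.2. Let $Y$ be the union of $K$ and all odd pieces other than $A_2,A_3$. By claim 2, $Y$ is connected and adjacent to $A_2$ and $A_3$. It contains $s$, and $\Omega$ joins it to $A_1$. All unused pieces and regions are even. Remark 3.5(1) gives a $K_{2,3}^+$ minor. ∎

## 6. Triples of flavour (F2)

*Proof of proposition 2.6.* Choose a triple of flavour (F2) with $K=U_1\cap U_2$ minimal, and adopt the notation of §4. The sets $K$ and $M$ are even, while $U_1-U_2$, $U_2-U_1$ and $N$ are odd.

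**Claim 1.** *$K$ is connected.*

*Proof.* Suppose $K'$ is a component of $G[K]$ that does not contain $s$. If $K'$ is even, switching on $K'$ contradicts the minimality of $K$. If $K'$ is odd, switch on $K'\cup D$, where $D$ is an odd component of $G[U_1-U_2]$. The two new shores lie in $U_3$, and their intersection $K-K'$ is odd. Uncrossing them gives a triple of flavour (F1), a contradiction. ◇

Let the *pieces* be the components of $G[M]$. The number of odd pieces is even and positive. The number of odd regions is odd, because $N$ is odd.

**Claim 2.** *Every odd piece $D$ is adjacent to $K$ and to every odd region.*

*Proof.* Switching on the even set $(U_1-U_2)\triangle D$ gives the triple $(U_1',U_2',U_3)$ with $U_1'=K\cup D$ and $U_2'=K\cup(M-D)$. By proposition 3.3(2), the mates of $U_1'$ and $U_2'$ are $T$-joins.

A mate of $U_2'$ has an edge leaving $D$. This edge is not in $F$, so it lies in $\delta(U_2')$ and ends in $K$.

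An odd region contains an odd component of $G[N]$, and a mate of $U_1'$ has an edge leaving that component. This edge is not in $F$, so it lies in $\delta(U_1')$ and ends in $D$. ◇

Suppose first that some central region $X$ is odd. Choose any two odd pieces $A_2,A_3$, and let $Y$ be the union of $K$ and the other odd pieces. Add to $A_2$ all odd regions other than $X$. There is an even number of them, so $A_2$ stays odd. By claims 1 and 2, remark 3.5(1) applies and gives a $K_{2,3}^+$ minor.

We may therefore assume that every central region is even. Then $N_0$ is odd, and so is $U^*$. Let $B^*$ be a mate of $U^*$. By proposition 4.1, $B^*$ is a $T$-join and no edge of it other than $\Omega$ leaves $K$. As $K$ is even, $\Omega\notin B^*$. So no edge of $B^*$ leaves $W\cup N_0$.

**Claim 3.** *Some odd region $Z$ is adjacent to $A_1$.*

*Proof.* Let $S$ be the set of vertices that can be reached from $s'$ inside $W\cup N_0$ along edges of $B_1\cup B^*$. Then $S\cap W$ is a union of parts that includes $A_1$. By proposition 4.1(2), $S$ is disjoint from $P$.

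A non-central region that meets $S$ is entered from $A_1$. It is therefore adjacent to $A_1$, and so not to $P$. Let $S^+$ be the union of $S$ and all such regions. No edge of $B^*$ leaves $S$. An edge of $B^*$ that leaves one of the added regions stays in $W\cup N_0$, so it ends in $A_1$. Hence no edge of $B^*$ leaves $S^+$, and $S^+$ is even.

Now $S^+$ is the disjoint union of the odd set $A_1$, the added regions, and some even parts lying in central regions. So one of the added regions is odd. ◇

Take $A_2,A_3,X$ from proposition 4.2. The set $X$ is even and disjoint from all odd regions. Let $Y$ be the union of $K$ and the other odd pieces. Add to $A_2$ all odd regions other than $Z$; again there is an even number of them. By claims 2 and 3, $Z$ is adjacent to $A_1$, $A_2$ and $A_3$. Remark 3.5(2) gives a $K_{3,3}^+$ minor. ∎

## 7. Triples of flavour (F3)

In this section we prove proposition 2.7. Assume that every triple has flavour (F3). Fix a triple, and put
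$$K=U_1\cap U_2\cap U_3,\qquad W=V-(U_1\cup U_2\cup U_3).$$
By inclusion–exclusion, exactly one of $K,W$ is odd. The only edge between them is $\Omega$.

### 7.1. Cells and arms

The *cells* are the components of $G\setminus(\delta(U_1)\cup\delta(U_2)\cup\delta(U_3))$. Every edge of $F$ lies inside a cell. A cell is *black* if it lies in an odd number of the $U_i$, and *white* otherwise. Adjacent cells have different colours. The black cells form the odd set $U_1\triangle U_2\triangle U_3$, so the number of odd cells of each colour is odd. The cells in $K$ are black, and those in $W$ are white. Let $S$ be the cell containing $s$.

The sets $U_1-U_2$, $U_2-U_3$, $U_3-U_1$ are odd, and they partition $V-(K\cup W)$. The odd components of the three subgraphs they induce are called *arms*. Each arm is a union of cells, and there are at least three arms.

**Claim 1.** *For every arm $D$, there is a thin $st$-path $B_D$ starting with $\Omega$ such that:*

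- *$B_D$ meets $D$;*
- *each of its vertices other than $s$ lies in $W$ or in a black cell of $D$;*
- *its edges inside $W$ belong to $F$.*

*Proof.* Say $D\subseteq U_1-U_2$. Switch on the even set $D'=(U_1-U_2)-D$, and let $B_D$ be a mate of $U_1-D'$. The new triple has flavour (F3), so by proposition 3.3(3), $B_D$ is an $st$-path. By proposition 3.3(2), $B_D-\{\Omega\}$ meets $U_1-D'$ and avoids $U_2\cup D'\cup U_3$. Finally, $\delta(U_1-D')$ has no edge inside $W$. ◇

**Claim 2.** *Let $C$ be an odd cell that either lies in $K$, or is white and does not contain $t$. Suppose that $C=S$ or that $S$ is even. Then $S\cup C$ is an admissible shore, its mates are $T$-joins, and every odd cell other than $C$ is adjacent to $S$ or to $C$.*

*Proof.* The first statement is clear. Suppose a mate is an $st$-path, and consider its last edge entering the cell of $t$. This edge lies in $\delta(S\cup C)$, and it comes from a black cell. So it comes from $K$ and equals $\Omega$. The rest of the path stays inside the cell of $t$ and therefore lies in $F$, contrary to the parity lemma.

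So every mate is a $T$-join. It has an edge leaving each odd cell, and that edge lies in $\delta(S\cup C)$. ◇

### 7.2. The case where $K$ contains an odd cell

Let $C$ be an odd cell in $K$, taking $C=S$ if $S$ is odd. Let $J$ be a mate of $S\cup C$. By claim 2, $J$ is a $T$-join and $C$ is the only odd black cell. So $K$ is odd and $W$ is even. No edge of $J$ other than $\Omega$ can leave $W$, so none does.

Hence all components of $(W,J\cap E[W])$ are even, and so are all cells in $W$. Let $P$ be the component containing $t$. By the parity lemma, $s'\notin P$.

Call the odd cells other than $C$ *special*. They are white and lie outside $W$, and every arm contains one.

**Claim 3.** *Every special cell is adjacent to both $S$ and $C$.*

*Proof.* If $C=S$, this is claim 2. Otherwise $S$ is even, and we may apply claim 2 to any special cell $C'$. The black cell $C$ is not adjacent to $S$, so it is adjacent to $C'$. Any other special cell is white and so not adjacent to $C'$; it is therefore adjacent to $S$. As there are at least two special cells, the claim follows. ◇

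Delete $P$, $S$, $C$ and all special cells from $G$. Every component of the remaining graph is a union of even cells and of even components of $(W,J\cap E[W])$, and so it is even. Let $X$ be the component containing $s'$.

Let $D$ be an arm, and follow $B_D$ from $s'$ until it first reaches $P$. By claim 1, the path stays in $X$ until then, so $X$ is adjacent to $P$. The path visits $D$ before reaching $P$, since otherwise $(B_D\cup J)\cap F$ would connect $s'$ to $t$. Thus $D$ meets $X$. As $D$ is connected, avoids $P\cup S\cup C$ and contains a special cell, some special cell in $D$ is adjacent to $X$.

Three arms thus give three special cells $A_1,A_2,A_3$ adjacent to $X$. Let $Y$ be the union of $S$ and the other special cells. If $C=S$, then claim 3 and remark 3.5(1) give a $K_{2,3}^+$ minor. Otherwise, claim 3 and remark 3.5(2), with $Z=C$, give a $K_{3,3}^+$ minor.

### 7.3. The case where every cell in $K$ is even

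Here $S$ is even, and we take $P=S$. Let $W_0$ be the union of the cell of $s'$ and the cell of $t$, which may coincide.

For an arm $D$, let $Q_D$ and $Q'_D$ be the maximal initial and final subpaths of $B_D-\{\Omega\}$ inside $W$. Either may be a single vertex. They use only edges of $F$, so they lie in $W_0$, and each has an end adjacent to $D$. By the parity lemma, $Q_D$ and $Q'_{D'}$ are vertex-disjoint for all arms $D,D'$.

We can therefore partition $W_0$ into connected sets $X_0\ni s'$ and $Y_0\ni t$, where $X_0$ contains every $Q_D$ and $Y_0$ contains every $Q'_D$. Both sets are adjacent to every arm.

Suppose every cell in $W-W_0$ is even. Keep three arms as $A_1,A_2,A_3$ and add the other arms to $X_0$. Remark 3.5(1) then gives a $K_{2,3}^+$ minor. So we may assume that $W-W_0$ contains an odd cell $Z$.

**Claim 4.** *$Z$ is the only odd white cell, and it is adjacent to every arm.*

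*Proof.* The cell $Z$ is adjacent neither to $S$ nor to any white cell. By claim 2, no other odd white cell can exist, except possibly the cell of $t$. The number of odd white cells is odd, so the cell of $t$ is even.

Every arm therefore contains an odd black cell. By claim 2 applied to $Z$, that cell is adjacent to $Z$. ◇

If there are more than three arms, we add $Z$ to $X_0$ along with the extra arms, and again obtain a $K_{2,3}^+$ minor. So assume that the arms are exactly $D_1,D_2,D_3$. The vertices outside $S\cup W_0\cup Z\cup D_1\cup D_2\cup D_3$ are then partitioned into even connected sets.

By claim 2, a mate of $S\cup Z$ is a $T$-join. No edge of it other than $\Omega$ can leave $W_0$, and $W_0$ is even by claim 4. So its edges inside $W_0$ form a thin $(T\cap W_0)$-join $J\subseteq F$. Write $Q_i=Q_{D_i}$ and $Q_i'=Q'_{D_i}$.

**Claim 5.** *We may reroute these six paths, keeping their ends, so that $Q=Q_1\cup Q_2\cup Q_3$ and $Q'=Q_1'\cup Q_2'\cup Q_3'$ are vertex-disjoint trees and each $Q_i\cup Q_i'$ is a thin subset of $F$.*

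*Proof.* For $j\ge4$, orient the edges of $L_j$ away from its shore. A directed path in $F$ uses at most one edge of each $L_j$, and its ends determine which $L_j$ it meets. The path $B_{D_i}$ crosses each $L_j$ exactly once, so $Q_i$ and $Q_i'$ are directed.

Choose a spanning out-arborescence of $Q_1\cup Q_2\cup Q_3$ rooted at $s'$, and replace each $Q_i$ by the path of the arborescence with the same ends. Treat the $Q_i'$ in the same way, using an in-arborescence rooted at $t$. No new vertices are used, and each new path meets the same cuts $L_j$ as before. ◇

Every component of $(W_0,J)$ is even. Partition each component that meets $Q\cup Q'$ into sets that are connected by edges of $J$ and contain exactly one vertex of $Q\cup Q'$. For a vertex $v$ of $Q\cup Q'$, the set containing $v$ is its *bag*. Call $v$ *heavy* if its bag is odd.

**Claim 6.** *If a heavy vertex lies on exactly one of the six paths, then there is a $K_{2,3}^+$ minor.*

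*Proof.* Say the heavy vertex $v$ lies only on $Q_1$. Then $v\ne s'$. As $Q$ is a tree, the vertices of $Q_1$ after $v$ lie on neither $Q_2$ nor $Q_3$. Let $A_1$ be the bag of $v$, and let $A_2=D_2$ and $A_3=D_3$.

Let $X$ be the union of the bags along $Q_2$, along $Q_3$, and along $Q_1$ before $v$. Let $Y$ be the union of $D_1$, $Z$, and the bags along $Q'$ and along $Q_1$ after $v$. Both sets are connected and adjacent to $A_1,A_2,A_3$, with $s'\in X$ and $t\in Y$. So remark 3.5(1) applies.

If $v$ lies only on $Q_1'$, the construction is symmetric. This time $D_1$, $Z$ and the bags along $Q_1'$ before $v$ go into $X$. ◇

We may now assume that each heavy vertex lies on at least two of the $Q_i$, or on at least two of the $Q_i'$.

Suppose a component of $(W_0,J)$ contains a heavy vertex of $Q$ and a heavy vertex of $Q'$. Any two 2-element subsets of $\{1,2,3\}$ intersect, so for some $i$ these vertices lie on $Q_i$ and $Q_i'$ respectively. Then $J\cup Q_i\cup Q_i'$ connects $s'$ to $t$, contrary to the parity lemma.

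So the heavy vertices of each component of $(W_0,J)$ all lie on the same tree. Each component is even, so it has an even number of heavy vertices. Hence the union $X$ of the bags along $Q$ is even. Let $Y$ be the union of the bags along $Q'$, and let $A_i=D_i$ for $i=1,2,3$. By claim 4 and remark 3.5(2), there is a $K_{3,3}^+$ minor.

This proves proposition 2.7, and with it theorem 1.2. ∎

## References

1. A. Abdi and B. Guenin, Packing odd $T$-joins with at most two terminals, arXiv:1410.7423 (2014).
2. M. Alghasi, B. Guenin and L. Tunçel, The local dyadic conjecture, arXiv:2610.29197 (2026).
3. J. F. Geelen and B. Guenin, Packing odd circuits in Eulerian graphs, *J. Combin. Theory Ser. B* **86** (2002), 280–295.
4. B. Guenin, Integral polyhedra related to even-cycle and even-cut matroids, *Math. Oper. Res.* **27** (2002), 693–710.
5. A. Lehman, A solution of the Shannon switching game, *J. Soc. Indust. Appl. Math.* **12** (1964), 687–725.
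6. A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.
7. P. D. Seymour, A two-commodity cut theorem, *Discrete Math.* **23** (1978), 177–181.
8. P. D. Seymour, On odd cuts and plane multicommodity flows, *Proc. London Math. Soc. (3)* **42** (1981), 178–192.
9. P. D. Seymour, Matroids and multicommodity flows, *European J. Combin.* **2** (1981), 257–290.
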